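\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ze{\zeta}
\def\si{\sigma}
\def\ph{\varphi}
\def\To{\Rightarrow}
\newcommand{\flr}[1]{\lfloor#1\rfloor}

\title{A Short Proof of the Limit Theorems for a Generalized\\
TCP Congestion Avoidance Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A protocol in the TCP Paradigm raises its congestion window by one power
of the window size when a packet is delivered, and lowers it by another
when a packet is lost. If losses are independent and have probability
$p$, the window is a Markov chain. Ott and Swanson found the scaling
limits of this chain, and of its stationary distribution, as $p\to0$.
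The limit is a process driven by a Poisson process in one regime, and a
deterministic flow with Gaussian fluctuations in the other.

We give a short, elementary proof of all of their limit theorems, for
the full range of parameters. We work in a coordinate in which all
losses have nearly the same size. The limit theorems for the processes
then follow path by path from Gronwall's inequality, and a single
quadratic estimate controls the stationary distributions in both
regimes.
\end{abstract}

\section{Introduction}

A sender using TCP limits the amount of unacknowledged data that it has
in the network. This limit, the congestion window, grows while packets
get through and is cut when one is lost. In the ``TCP Paradigm'' of Ott
\cite{O}, a window of size $w$ is replaced by
\[
w^+=w+c_1w^\al\qquad\text{or}\qquad w^-=(w-c_2w^\be)\vee\ell,
\]
according as the next packet is delivered or lost. Ordinary TCP has
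$(c_1,\al,c_2,\be)=(1,-1,\frac12,1)$.

Put $\chi_{p,n}=1$ if packet $n$ is lost and $\chi_{p,n}=0$ otherwise.
The successive windows then satisfy
\begin{equation}\label{Wn}
W_{p,n+1}=(1-\chi_{p,n+1})W_{p,n}^+ +\chi_{p,n+1}W_{p,n}^-.
\end{equation}
Our standing hypotheses are those of Ott and Swanson \cite{OS}:
\begin{align}
&\chi_{p,1},\chi_{p,2},\dots\text{ are iid, with }
  P(\chi_{p,n}=1)=p\in(0,1);\\
&c_1,c_2>0,\quad -\infty<\al<\be\le1,\quad \ell\ge0;\\
&c_2<1\text{ when }\be=1,\quad\text{and}\quad\ell>0\text{ when }\be<1.
\end{align}
The initial window is positive, at least $\ell$, and independent of the
losses. We usually write $W_n$ and $\chi_n$, omitting $p$.

To describe the chain for small $p$, set
\begin{equation}\label{Zp}
\ga=\frac1{\be-\al},\qquad \nu=(1-\al)\ga,\qquad \tau=\frac{\nu-1}2,
\qquad Z_p(t)=p^\ga W_{\flr{tp^{-\nu}}}.
\end{equation}
Thus $2\tau=(1-\be)\ga$, which vanishes exactly when $\be=1$. In that
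case the limit of $Z_p$ is the solution of
\begin{equation}\label{Z}
Z(t)=Z(0)+c_1\int_0^tZ(s)^\al\,ds-c_2\int_0^tZ(s-)\,dN(s),
\end{equation}
where $N$ is a Poisson process of rate one, independent of $Z(0)$.

When $\be<1$, consider the differential equations
\begin{equation}\label{ze}
\ze'=c_1\ze^\al-c_2\ze^\be,\qquad
\ze_p'=c_1(1-p)\ze_p^\al-c_2\ze_p^\be.
\end{equation}
Their positive solutions exist for all $t\ge0$, since they move
monotonically toward the equilibria $c_0$ and $c_p$, where
$c_p=(c_1(1-p)/c_2)^\ga$. The limit of $Z_p$ is now $\ze$, and the
fluctuations
\begin{equation}\label{xip}
\xi_p=p^{-\tau}(Z_p-\ze_p)
\end{equation}
converge to the solution of
\begin{equation}\label{xi}
d\xi=(c_1\al\ze^{\al-1}-c_2\be\ze^{\be-1})\xi\,dt-c_2\ze^\be\,dB,
\end{equation}
where $B$ is a standard Brownian motion independent of
$(\xi(0),\ze(0))$. For $\ze\equiv c_0$, this is the Ornstein--Uhlenbeck
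equation
\begin{equation}\label{OU}
d\xi=-\mu\xi\,dt-\si\,dB,\qquad
\mu=(\be-\al)c_1c_0^{\al-1},\quad \si=c_2c_0^\be.
\end{equation}
In both regimes the stationary distributions also converge, provided
$\ell>0$.

These results are due to Ott and Swanson \cite{OS}, who thereby settled
two conjectures of \cite{O}. Theirs is the only proof of the complete
set of theorems that we know. It truncates the coefficients and applies
the Kurtz--Protter theory of weak convergence of stochastic integrals
\cite{KP}, first to $Z_p$ and then to $\xi_p$. For the stationary
distributions, it embeds the chain in continuous time and uses a
different Lyapunov function in each regime. When $\be<1$, this function
is a high power of $|x|$, and it is estimated in three separate regions.

The proof below uses the coordinate $\ph$ with $\ph'(w)=w^{-\be}$. In
this coordinate the losses enter additively, up to a small error, so no
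stochastic integrals have to be passed to the limit. One deterministic
lemma gives the limit of $Z_p$ in both regimes, and linearizing its
conclusion gives the fluctuations. The increments are also bounded in
this coordinate. As a result, one quadratic function yields both the
existence and the tightness of the stationary distributions, for every
$\be\le1$.

The individual devices are classical. The coordinate $\ph$ is the
transformation that Lamperti \cite{L} used to make noise additive.
Logarithms turn multiplicative window dynamics into a queue in
\cite{AABKP}, and transformations of the limiting TCP processes are
studied in \cite{LLO}. For $\be=1$, limit theorems for additive-increase
algorithms are proved in \cite{DGR,GRZ}, and the rate of convergence of
the stationary distributions is studied in \cite{O2}. Scaling limits for
other increase and decrease rules appear in \cite{MZ}. Gaussian limits
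near a stable point, and the use of Lyapunov estimates to reach them,
are familiar from the theory of chains with small steps
\cite{N,N2,KH}. Recent quantitative results of that kind \cite{W,ZX}
treat globally contracting mean dynamics, a property that fails here
when $\be<1$. Our last step, which identifies the limit of the
stationary distributions by starting the chain in equilibrium, is taken
from \cite{OS}.

\section{Main Results}

We start with $\be=1$, where the limit equation can be solved
explicitly. The following formulas are known; see \cite{GRZ,OK}.

\begin{lemma}\label{L:Z}
Let $\be=1$, $q=(1-c_2)^{1-\al}$, and $Z(0)>0$ a.s. Then \eqref{Z} has
exactly one positive solution. Whatever the law of $Z(0)$, as
$t\to\infty$ the variable $Z(t)$ converges in distribution to
\[
Z_\infty=\Big(c_1(1-\al)\int_0^\infty q^{N(s)}\,ds\Big)^\ga
\in(0,\infty).
\]
\end{lemma}

\begin{proof}
Equation \eqref{Z} says that $Z^{1-\al}$ grows at rate $c_1(1-\al)$
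between the jumps of $N$ and is multiplied by $q$ at each jump. That is,
\[
Z(t)^{1-\al}=q^{N(t)}Z(0)^{1-\al}+c_1(1-\al)\int_0^tq^{N(t)-N(s)}\,ds.
\]
The first term tends to zero a.s., since $q<1$. By time reversal, the
integral has the law of $\int_0^tq^{N(s)}\,ds$. This increases to a
positive limit with finite mean $1/(1-q)$.
\end{proof}

The symbol $\To$ denotes weak convergence as $p\to0$. Processes are
regarded as elements of the Skorohod space $D$ of cadlag paths on
$[0,\infty)$. The next five statements are Theorems 2.2--2.6 of the
arXiv version of \cite{OS}.

\begin{thm}\label{T:Poisson}
Let $\be=1$. If $Z_p(0)\To Z(0)$ and $Z(0)>0$ a.s., then $Z_p\To Z$.
\end{thm}

\begin{thm}\label{T:stat1}
Let $\be=1$ and $\ell>0$. For each $p$, the chain $\{p^\ga W_n\}$ has
exactly one stationary distribution $\eta_p$. The law $\eta$ of
$Z_\infty$ is the unique stationary distribution of $Z$ on
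$(0,\infty)$, and $\eta_p\To\eta$.
\end{thm}

For $\be<1$ there is a law of large numbers, a central limit theorem,
and a stationary version of the latter.

\begin{thm}\label{T:LLN}
Let $\be<1$. If $Z_p(0)\To\ze(0)$ and $\ze(0)>0$ a.s., then
$Z_p\To\ze$. If the initial values converge in probability, so do the
processes.
\end{thm}

\begin{thm}\label{T:CLT}
Let $\be<1$. Let $\ze_p(0)>0$ be such that the pair
$(W_{p,0},\ze_p(0))$ is independent of $\{\chi_{p,n}\}$. If
$(\xi_p(0),\ze_p(0))\To(\xi(0),\ze(0))$ and $\ze(0)>0$ a.s., then
$(\xi_p,\ze_p)\To(\xi,\ze)$.
\end{thm}

\begin{thm}\label{T:stat2}
Let $\be<1$. For each $p$, the chain $\{p^{-\tau}(p^\ga W_n-c_p)\}$ has
exactly one stationary distribution $\eta_p$. Moreover, $\eta_p\To\eta$,
where $\eta$ is the stationary distribution of \eqref{OU}, namely the
centered normal law with variance $\si^2/(2\mu)$.
\end{thm}

In \cite{OS}, the independence in Theorem \ref{T:CLT} is built into the
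filtration, and $\ze_p(0)$ is also required to converge in probability.
We do not need the latter assumption.

\section{General Definitions}

For $w>0$, define
\[
\ph(w)=\begin{cases}\dfrac{w^{1-\be}}{1-\be}&\text{if }\be<1,\\[2mm]
\log w&\text{if }\be=1,\end{cases}
\qquad\qquad
b=\begin{cases}c_2&\text{if }\be<1,\\[1mm]
-\log(1-c_2)&\text{if }\be=1.\end{cases}
\]
Define $f$ on the range of $\ph$ by $f(\ph(x))=c_1x^{\al-\be}$. Then
$f'(\ph(x))=c_1(\al-\be)x^{\al-1}$, so $f$ is bounded and Lipschitz on
$[\ph(\de),\infty)$ for each $\de>0$.

The two limit equations now take the same form. Put $(z,S)=(Z,N)$ if
$\be=1$, and put $z=\ze$, $S(t)=t$ if $\be<1$. By the chain rule,
$y=\ph(z)$ satisfies
\begin{equation}\label{y}
y(t)=y(0)+\int_0^tf(y(s))\,ds-bS(t).
\end{equation}

To obtain the discrete counterpart of \eqref{y}, define continuous
functions $u>0$ and $v\ge0$ on the state space by
\begin{equation}\label{uv}
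\ph(w^+)-\ph(w)=c_1w^{\al-\be}u(w),\qquad \ph(w)-\ph(w^-)=b\,v(w).
\end{equation}
These functions do not depend on $p$.

\begin{lemma}\label{L:uv}
As $w\to\infty$, both $u(w)$ and $v(w)$ are $1+O(1/\ph(w))$.
\end{lemma}

\begin{proof}
As $x\to0$, uniformly in $w$,
\[
\ph(w+wx)-\ph(w)=w^{1-\be}\int_0^x(1+s)^{-\be}\,ds=w^{1-\be}x(1+O(x)).
\]
Taking $x=c_1w^{\al-1}$ gives $u(w)=1+O(w^{\al-1})$. For large $w$, we
have $w^-=w-c_2w^\be$. Hence $v(w)=1$ if $\be=1$, while if $\be<1$ the
choice $x=-c_2w^{\be-1}$ gives $v(w)=1+O(w^{\be-1})$. Each of these
errors is $O(1/\ph(w))$.
\end{proof}

Write $h=p^\nu=p^{2\tau+1}$ for the time step, and set
\[
U_n=\ph(p^\ga W_n),\qquad Y_p(t)=\ph(Z_p(t))=U_{\flr{t/h}}.
\]
Multiplying the argument of $\ph$ by $p^\ga$ multiplies its increments
by $p^{2\tau}$. Also, $c_1W_n^{\al-\be}=pf(U_n)$. So \eqref{Wn} and
\eqref{uv} give
\begin{equation}\label{step}
U_{n+1}-U_n=hf(U_n)u(W_n)(1-\chi_{n+1})-bp^{2\tau}v(W_n)\chi_{n+1}.
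\end{equation}

The losses are recorded by
\[
S_p(t)=p^{2\tau}\sum_{j\le t/h}\chi_j,\qquad
B_p(t)=p^\tau\sum_{j\le t/h}(\chi_j-p),
\]
which are related by
\begin{equation}\label{SB}
S_p(t)-t=p^\tau B_p(t)+O(h).
\end{equation}
If $\be=1$, then $S_p\To N$, because the gaps between the unit jumps of
$S_p$ are independent geometric variables of mean $1/p$, multiplied by
$p$. If $\be<1$, then $B_p$ has iid centered summands bounded by
$p^\tau\to0$, and the variance of $B_p(t)$ tends to $t$. These
conditions give $B_p\To B$ by the functional central limit theorem
\cite[Theorem 7.1.4]{EK}. By \eqref{SB}, $S_p(t)\to t$ in probability in
this case, uniformly on bounded intervals.

From now on, $p\to0$ along an arbitrary sequence. We use Skorohod's
representation theorem \cite[Theorem 3.1.8]{EK}: a weakly convergent
sequence in a Polish space has copies that converge almost surely. We
also use the fact that convergence in $D$ is locally uniform convergence
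after time changes that tend to the identity.

\section{Convergence of $Z_p$}

Theorems \ref{T:Poisson} and \ref{T:LLN} both follow from the next
lemma, in which nothing is random. Define $R_p$ by
\begin{equation}\label{Yp}
Y_p(t)=Y_p(0)+(1-p)\int_0^tf(Y_p(s))\,ds-bS_p(t)+R_p(t).
\end{equation}

\begin{lemma}\label{L:path}
Fix a path $(z,S)$ as in \eqref{y}, with $z(0)>0$. Fix initial values
and loss sequences for which $Z_p(0)\to z(0)$ and $S_p\to S$ in $D$.
Then $Z_p\to z$ in $D$, and for each $T>0$,
\begin{equation}\label{Rp}
\sup_{t\le T}|R_p(t)|=o(p^\tau)+O\Big(p\sup_{t\le T}|S_p(t)-t|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<\de<\inf_{[0,T+1]}z$, and let
$T_p=T\wedge\inf\{t:Z_p(t)<\de\}$. The implied constants below do not
depend on $p$ or $t$.

We first prove \eqref{Rp} with the supremum on the left restricted to
$t\le T_p$. Fix such a $t$, and put $n=\flr{t/h}$ and $f_j=f(U_j)$. For
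$j<n$, we have $W_j\ge\de p^{-\ga}$. By Lemma \ref{L:uv}, $u(W_j)$ and
$v(W_j)$ are therefore $1+O(r_p)$, where $r_p=1/\ph(\de p^{-\ga})$. This
quantity has order $p^{2\tau}$ if $\be<1$ and order $1/\log(1/p)$ if
$\be=1$. In both cases, $r_p=o(p^\tau)$. Moreover, the $f_j$ are
bounded, and
\begin{equation}\label{var}
\sum_{j<n}(h+p^{2\tau}\chi_{j+1})\le T+S_p(T)=O(1).
\end{equation}
With $m_j=S_p(jh)-jh$, we have
$h(1-\chi_{j+1})=(1-p)h-p(m_{j+1}-m_j)$. Summing \eqref{step} thus gives
\[
Y_p(t)=Y_p(0)+(1-p)h\sum_{j<n}f_j-bS_p(t)
-p\sum_{j<n}f_j(m_{j+1}-m_j)+O(r_p).
\]
Here $h\sum_{j<n}f_j$ differs from $\int_0^tf(Y_p(s))\,ds$ by
$O(h)=o(p^\tau)$. By \eqref{step}, \eqref{var} and the Lipschitz
property of $f$, the sequence $f_0,\dots,f_{n-1}$ has total variation
$O(1)$. Summation by parts then shows that the last sum is
$O(\max_{j\le n}|m_j|)$. This proves the restricted form of \eqref{Rp}.
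In particular, $R_p\to0$ uniformly on $[0,T_p]$.

Next, let $\tilde Y_p=(y+bS)-bS_p$. The function $y+bS$ is continuous by
\eqref{y}, so $\tilde Y_p\to y$ in $D$. Hence
$\int_0^T|\tilde Y_p-y|\,ds\to0$. Comparing \eqref{Yp} with \eqref{y},
we find that, uniformly for $t\le T_p$,
\[
|Y_p(t)-\tilde Y_p(t)|\le o(1)+C\int_0^t|Y_p-y|\,ds
\le o(1)+C\int_0^t|Y_p-\tilde Y_p|\,ds.
\]
By Gronwall's inequality, $Y_p-\tilde Y_p\to0$ uniformly on $[0,T_p]$.
Since
\[
\liminf_{p\to0}\inf_{[0,T]}\tilde Y_p\ge\inf_{[0,T+1]}y>\ph(\de),
\]
it follows that $Z_p(T_p)>\de$ for small $p$, which forces $T_p=T$.
This proves \eqref{Rp}. As $T$ was arbitrary, it also shows that
$Y_p\to y$ in $D$. Applying the continuous function $\ph^{-1}$ gives
$Z_p\to z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:Poisson} and \ref{T:LLN}]
By independence, $(Z_p(0),S_p)\To(z(0),S)$. The process $Z_p$ is a
function of $(Z_p(0),S_p)$, so Skorohod's representation theorem and
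Lemma \ref{L:path} give $Z_p\To z$.

If $\be<1$ and $Z_p(0)\to\ze(0)$ in probability, then
$(Z_p(0),S_p)\to(\ze(0),S)$ in probability. Every subsequence has a
further subsequence along which this convergence is almost sure, and
along it $Z_p\to\ze$ a.s.\ by Lemma \ref{L:path}. Thus $Z_p\to\ze$ in
probability.
\end{proof}

\section{Fluctuations of $Z_p$}

Here $\be<1$, so that $b=c_2$. We obtain Theorem \ref{T:CLT} by
linearizing \eqref{Yp}. Throughout this section, convergence of
functions means uniform convergence on bounded intervals.

\begin{proof}[Proof of Theorem \ref{T:CLT}]
The pair $(\xi_p,\ze_p)$ is a function of $(\xi_p(0),\ze_p(0),B_p)$. By
independence and Skorohod's theorem, we may assume that this triple
converges a.s.\ to $(\xi(0),\ze(0),B)$. Fix an outcome for which it
does. Then $\ze_p\to\ze$, by continuous dependence for \eqref{ze}. Also,
$Z_p(0)=\ze_p(0)+p^\tau\xi_p(0)\to\ze(0)$, and
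$p^{-\tau}(S_p(t)-t)\to B(t)$ by \eqref{SB}. Lemma \ref{L:path} now
gives $Z_p\to\ze$ and $p^{-\tau}R_p\to0$.

Let $y_p=\ph(\ze_p)$, so that $y_p'=(1-p)f(y_p)-c_2$, and let
$\theta_p=p^{-\tau}(Y_p-y_p)$. By the mean value theorem,
\[
\xi_p=g_p\theta_p\qquad\text{and}\qquad
p^{-\tau}(1-p)(f(Y_p)-f(y_p))=k_p\theta_p,
\]
where $g_p\to\ze^\be$ and $k_p\to k:=f'(y)=c_1(\al-\be)\ze^{\al-1}$.
Subtracting the equation for $y_p$ from \eqref{Yp}, we get
\[
\theta_p(t)=\ze(0)^{-\be}\xi(0)+\int_0^tk_p\theta_p\,ds-c_2B(t)+o(1).
\]
By Gronwall's inequality, $\theta_p$ converges to the solution $\theta$
of
\[
\theta(t)=\ze(0)^{-\be}\xi(0)+\int_0^tk\theta\,ds-c_2B(t).
\]
Therefore $\xi_p\to\ze^\be\theta$. Finally,
$(\ze^\be)'=\be(c_1\ze^{\al-1}-c_2\ze^{\be-1})\ze^\be$, so the product
rule gives
\[
d(\ze^\be\theta)=(c_1\al\ze^{\al-1}-c_2\be\ze^{\be-1})\ze^\be\theta\,dt
-c_2\ze^\be\,dB.
\]
Thus $\ze^\be\theta$ is the solution $\xi$ of the linear equation
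\eqref{xi}.
\end{proof}

\section{Stationary Distributions}

It remains to prove Theorems \ref{T:stat1} and \ref{T:stat2}. We assume
$\ell>0$ and treat all $\be\le1$ together. Define
\[
w_p=\Big(\frac{(1-p)c_1}{pb}\Big)^\ga,\qquad
\Psi(x)=(1-x^{\al-\be})\int_1^xs^{-\be}\,ds.
\]
The two factors of $\Psi$ are increasing and vanish at $x=1$, so
$\Psi\ge0$.

\begin{lemma}\label{L:stat}
For each $p\in(0,1)$, the chain $\{W_n\}$ has exactly one stationary
distribution $\pi_p$. For each $p_0<1$, there is a constant $C$ such
that
\begin{equation}\label{key}
\int\Psi(w/w_p)\,\pi_p(dw)\le Cp^{2\tau}\qquad\text{for all }p\le p_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\le p_0$. The positive constants $c$, $C$, $K$, $L$ below do not
depend on $p$ or $w$, and $c$ and $C$ may vary between occurrences. For
$w\ge\ell$, put
\[
V(w)=\ph(w)-\ph(w_p),\qquad Q(w)=(w_p/w)^{\be-\al},\qquad
G=V(1-Q),\qquad \rho=v/u.
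\]
Then $G(w)=w_p^{1-\be}\Psi(w/w_p)\ge0$. By Lemma \ref{L:uv} and
continuity, on $[\ell,\infty)$ we have $c\le u\le C$, $v\le C$, and
\begin{equation}\label{rho}
(1+|\ph|)\,|1-\rho|\le K.
\end{equation}
We claim that
\begin{equation}\label{absorb}
V(1-\rho)\le\tfrac12G+C.
\end{equation}
Where $Q\ge1+2K$, this holds because $|1-\rho|\le K\le\frac12(Q-1)$.
Elsewhere, $w_{p_0}\le w_p\le(1+2K)^\ga w$. Hence
$|V(w)|\le C(1+|\ph(w)|)$, and \eqref{rho} applies.

Let $\Delta=\ph(W_{n+1})-\ph(W_n)$. By \eqref{uv} and the choice of
$w_p$,
\[
E[\Delta\mid W_n]=pb\,u(Q-\rho),
\]
with all functions evaluated at $W_n$. Also by \eqref{uv},
$|\Delta|\le L$ for some $L$, and $\Delta\ge0$ unless $\chi_{n+1}=1$.
Therefore $\Delta^2\le L|\Delta|\le L\Delta+2L^2\chi_{n+1}$. The
function $H=V^2-LV$ thus satisfies
\[
H(W_{n+1})-H(W_n)=2V\Delta+\Delta^2-L\Delta\le2V\Delta+2L^2\chi_{n+1}.
\]
By \eqref{absorb}, $V(Q-\rho)=-G+V(1-\rho)\le C-\frac12G$. Consequently,
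\begin{equation}\label{drift}
E[H(W_{n+1})-H(W_n)\mid W_n]\le p\,(C-cG(W_n)).
\end{equation}

Existence now follows by the Krylov--Bogolyubov argument. Start the
chain at $\ell$, so that each $W_n$ takes finitely many values. Let
$\bar\pi_n$ be the average of the laws of $W_0,\dots,W_{n-1}$. Summing
\eqref{drift} and using $H\ge-L^2/4$, we obtain
\[
\limsup_{n\to\infty}\int G\,d\bar\pi_n\le C.
\]
Since $G(w)\to\infty$ as $w\to\infty$, a subsequence of
$\{\bar\pi_n\}$ converges weakly to a probability measure $\pi_p$, and
$\int G\,d\pi_p\le C$. This is \eqref{key}, because
$w_p^{\be-1}\le Cp^{2\tau}$. Let $\mathcal P$ be the transition kernel.
If $g$ is bounded and continuous, then so is $\mathcal Pg$, and
$|\int(\mathcal Pg-g)\,d\bar\pi_n|\le2\|g\|_\infty/n$. Hence $\pi_p$ is
stationary.

For uniqueness, note that on any interval $[\ell,M]$, a loss either
sends the window to $\ell$ or lowers it by at least
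$\min_{[\ell,M]}c_2w^\be>0$. A long enough run of losses therefore sends
all of $[\ell,M]$ to $\ell$. So every stationary distribution has an
atom at $\ell$. Suppose there were two, and let $\kappa$ be the positive
or the negative part of their difference. Then
$\kappa\mathcal P\ge\kappa$, and equality holds because the total masses
agree. After normalization, the two parts would be mutually singular
stationary distributions, each with an atom at $\ell$. This is
impossible.
\end{proof}

Lemma \ref{L:stat} gives the existence and uniqueness of $\eta_p$ in
both theorems. In the two proofs that follow, $W_0$ has law $\pi_p$.

\begin{proof}[Proof of Theorem \ref{T:stat1}]
Here $\tau=0$, and $\Psi(x)=(1-x^{\al-1})\log x$ tends to infinity as
$x\to0$ and as $x\to\infty$. Since $p^\ga w_p\to(c_1/b)^\ga$, the bound
\eqref{key} shows that the sequence $\{\eta_p\}$ is tight on
$(0,\infty)$.

Suppose $\eta_p\To\eta'$ along a subsequence. By Theorem
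\ref{T:Poisson}, $Z_p\To Z$, where $Z(0)$ has law $\eta'$. At each fixed
$t$, the process $Z$ is a.s.\ continuous, so $Z_p(t)\To Z(t)$. As
$Z_p(t)$ has law $\eta_p$, it follows that $Z(t)$ has law $\eta'$ for
every $t$. Thus $\eta'$ is stationary for $Z$. By Lemma \ref{L:Z}, any
stationary distribution of $Z$ on $(0,\infty)$ equals $\eta$. Hence
$\eta$ is the unique such distribution, and $\eta_p\To\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stat2}]
Take $\ze_p\equiv c_p$. Since $c_p=p^\ga w_p$, the variable
$\xi_p(0)=p^{-\tau}c_p(W_0/w_p-1)$ has law $\eta_p$. The two increasing
factors of $\Psi$ have positive derivatives at $1$, so
$\Psi(x)\ge c\,((x-1)^2\wedge1)$ for some $c>0$. By \eqref{key} and
Markov's inequality, for every $M>0$,
\[
P(|\xi_p(0)|>Mc_p)=P(|W_0/w_p-1|>Mp^\tau)\le C/M^2
\]
once $p$ is so small that $p\le\frac12$ and $Mp^\tau\le1$. Thus the
sequence $\{\eta_p\}$ is tight.

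Suppose $\eta_p\To\eta'$ along a subsequence. By Theorem \ref{T:CLT},
$\xi_p\To\xi$, where $\xi$ solves \eqref{OU} and $\xi(0)$ has law
$\eta'$. As in the preceding proof, $\xi(t)$ has law $\eta'$ for every
$t$. But
\[
\xi(t)=e^{-\mu t}\xi(0)-\si\int_0^te^{-\mu(t-s)}\,dB(s)
\]
converges in distribution to $\eta$ as $t\to\infty$. Hence $\eta'=\eta$,
and $\eta_p\To\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AABKP} E.~Altman, K.~Avrachenkov, C.~Barakat, A.~A.~Kherani and
B.~J.~Prabhu. Analysis of MIMD congestion control algorithm for high
speed networks. \emph{Computer Networks} 48 (2005), 972--989.

\bibitem{DGR} V.~Dumas, F.~Guillemin and P.~Robert. A Markovian analysis
of additive-increase multiplicative-decrease algorithms. \emph{Adv.
Appl. Probab.} 34 (2002), 85--111.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes:
Characterization and Convergence}. Wiley, New York, 1986.

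\bibitem{GRZ} F.~Guillemin, P.~Robert and B.~Zwart. AIMD algorithms and
exponential functionals. \emph{Ann. Appl. Probab.} 14 (2004), 90--117.

\bibitem{KP} T.~G.~Kurtz and P.~Protter. Weak limit theorems for
stochastic integrals and stochastic differential equations. \emph{Ann.
Probab.} 19 (1991), 1035--1070.

\bibitem{KH} H.~J.~Kushner and H.~Huang. Asymptotic properties of
stochastic approximations with constant coefficients. \emph{SIAM J.
Control Optim.} 19 (1981), 87--105.

\bibitem{L} J.~Lamperti. A simple construction of certain diffusion
processes. \emph{J. Math. Kyoto Univ.} 4 (1964), 161--170.

\bibitem{LLO} A.~H.~L\"opker, J.~S.~H.~van Leeuwaarden and T.~J.~Ott.
TCP and iso-stationary transformations. \emph{Queueing Syst.} 63 (2009),
459--475.

\bibitem{MZ} K.~Maulik and B.~Zwart. An extension of the square root law
of TCP. \emph{Ann. Oper. Res.} 170 (2009), 217--232.

\bibitem{N} M.~F.~Norman. A central limit theorem for Markov processes
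that move by small steps. \emph{Ann. Probab.} 2 (1974), 1065--1074.

\bibitem{N2} M.~F.~Norman. Limit theorems for stationary distributions.
\emph{Adv. Appl. Probab.} 7 (1975), 561--575.

\bibitem{O} T.~J.~Ott. Transport protocols in the TCP paradigm and their
performance. \emph{Telecommun. Syst.} 30 (2005), 351--385.

\bibitem{O2} T.~J.~Ott. Rate of convergence for the `square root
formula' in the Internet transmission control protocol. \emph{Adv. Appl.
Probab.} 38 (2006), 1132--1154.

\bibitem{OK} T.~J.~Ott and J.~H.~B.~Kemperman. Transient behavior of
processes in the TCP paradigm. \emph{Probab. Engrg. Inform. Sci.} 22
(2008).

\bibitem{OS} T.~J.~Ott and J.~Swanson. Asymptotic behavior of a
generalized TCP congestion avoidance algorithm. \emph{J. Appl. Probab.}
44 (2007), 618--635. We refer to the version arXiv:math/0608476 of
August 2006.

\bibitem{W} Z.~Wang, Y.~Wang, I.~Narang, F.~Wang, Y.~Wang and
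S.~T.~Maguluri. Constant-stepsize stochastic approximation: finite-time
convergence, Gaussian approximation, and tail bounds. arXiv:2602.13960
(2026).

\bibitem{ZX} Y.~Zhang and Q.~Xie. Steady-state convergence of stochastic
approximation. arXiv:2609.14922 (2026).

\end{thebibliography}

\end{document}
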